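\documentclass[10pt,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bA}{\boldsymbol{\mathcal{A}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oh}{\hat{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Multipole Bragg spectroscopy of a spinor Bose gas: sum rules and contacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the $f$-sum rule for a Bragg probe that couples to any combination of the density, spin, nematic and higher multipole densities of a spin-$f$ Bose gas. The rule holds in the zero-range model for any scattering lengths and any stationary state. Beyond the density and spin channels it contains two interaction terms, fixed by matrices of two-body and three-body contacts. It is the weak-pulse limit of a formula for the energy imparted by a short pulse of arbitrary strength. We also obtain the contact terms of the high-frequency spectrum in closed form, including final-state Efimov effects. Bogoliubov theory is found to violate the nematic sum rules at leading order in the gas parameter, and the discrepancy equals the first moment of the dimer lines and a two-atom continuum. We apply the results to the four phases of a spin-1 gas.
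\end{abstract}

\maketitle

\section{Introduction}

The local spin state of a gas of spin-$f$ bosons is described by $(2f+1)^2$ densities: the total density, three spin densities, five nematic densities and, for $f>1$, higher multipoles \cite{KU}. The nematic densities carry the order of the polar and antiferromagnetic phases. They also carry excitations that are otherwise hidden, such as the branch of a spin-1 ferromagnet that changes the spin projection by two.

Baillie and Blakie developed the theory of Bragg spectroscopy for the density and spin channels, and derived the corresponding $f$-sum rules \cite{BB}. Those rules contain no interaction term, because the probes generate symmetries of the contact interaction (see also \cite{Kunimi}). This is not true of nematic probes, which they left as future work. Nematic fluctuations \cite{Symes} and the response to a modulated quadratic Zeeman energy \cite{Tokuno} have been studied for weakly interacting condensates.

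The closest exact results involve Tan's contact \cite{Tan,WC}. It fixes the clock shift and tail of the rf spectrum of fermions \cite{Punk,Baym,BKP10}, and the Bragg spectrum of scalar bosons and two-component fermions at high frequency \cite{Son,Hofmann,HZ}. For bosons a three-body contact also enters the rf tail \cite{BKP11} and the Ramsey shift \cite{Fletcher}. Both of these calculations take the final state to be noninteracting, a limitation noted in Ref.~\cite{Wild}. In a spinor gas the final states interact as strongly as the initial ones, and several Efimov families coexist \cite{Colussi}. Matrix-valued contacts have been introduced for other multichannel problems \cite{Qi,Zhang,Yoshida}.

Here we treat all $(2f+1)^2$ channels together. Our main result is the $f$-sum rule (\ref{fsum}), which extends that of Ref.~\cite{BB} to every one-body spin coupling. We obtain it from the nonlinear relation (\ref{pulse}). To our knowledge these relations are new, as are the general spectra (\ref{S2}), (\ref{dimer}) and (\ref{S3}). The derivations assume the standard short-distance expansions of the zero-range wave function, as do those of other contact relations. We do not address the mathematical construction of the $N$-body Hamiltonian.

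The paper is organized as follows. In Sec.~\ref{s:form} we define the model and the probe, and present the sum rules and high-frequency spectra. In Sec.~\ref{s:bog} we compare them with Bogoliubov theory. Section~\ref{s:spin1} treats the spin-1 gas. The derivations are given in the appendices.

\section{Formalism}\label{s:form}

\subsection{Hamiltonian}

We consider $N$ bosons of integer spin $f\ge1$ in three dimensions, and set $\hbar$ and the atomic mass to one. When no two atoms coincide, the Hamiltonian $H$ acts as $H_0=\sum_jh_j$, with
\begin{equation}
h=\tfrac12\bp^2+V_{\rm trap}(\bx)+Z,\qquad Z=-pf_z+qf_z^2 .
\end{equation}
Here $\bp=-i\nabla$, the $f_\mu$ are spin matrices, and $p$ and $q$ are the Zeeman energies. The trap is arbitrary but independent of spin.

The interactions enter through boundary conditions \cite{WC}. When the separation $r$ of two atoms vanishes at fixed center of mass $\bX$,
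\begin{equation}
\Psi=\Big(\frac1r-\alpha\Big)A+O(r),\qquad \alpha=a^{-1}=\sum_\F\frac{P_\F}{a_\F}.\label{bc2}
\end{equation}
The operator $P_\F$ projects the pair onto total spin $\F=0,2,\dots,2f$, and $a_\F\neq0$ is the scattering length. The amplitude $A$ is symmetric in the two spins and depends on $\bX$ and on the other atoms.

Three atoms with center of mass $\bX$ have hyperradius $R$, where $R^2=\sum_{j=1}^3|\bx_j-\bX|^2$. For $R\ll|a_\F|$ there is one Efimov channel for each totally symmetric state of the three spins \cite{Efimov,Colussi}. As $R\to0$,
\begin{equation}
\Psi=\frac{\phi(\Omega)}{R^2}\big(R^{is_0}-WR^{-is_0}\big)\chi+O(R^{-1}),\label{bc3}
\end{equation}
with $s_0\approx1.00624$. The hyperangular function $\phi$ is normalized so that the remaining measure is $R\,dR\,d\bX$. The unitary matrix $W=\sum_\G W_\G P_\G$ acts on the symmetric three-spin multiplets $\G$ and contains the three-body parameters. If $-E_\G$ is the energy of any trimer of multiplet $\G$ at $\alpha=0$, then
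\begin{equation}
W_\G=\sigma(-E_\G),\quad \sigma(z)=\frac{\Gamma(1+is_0)}{\Gamma(1-is_0)}\Big(\!-\frac z2\Big)^{-is_0}.\label{sigma}
\end{equation}
As usual, we neglect inelastic loss and assume that no further short-distance parameter is needed.

We define the contact densities as the spin matrices
\begin{equation}
C_2(\bX)=32\pi^2\!\sum_{\rm pairs}\int\!AA^\dagger,\quad
C_3(\bX)=s_0^2\!\!\sum_{\rm triples}\int\!\chi\chi^\dagger,\label{contacts}
\end{equation}
where the positions of the other atoms are integrated out and their spins traced out. Without an argument, $C_2$ and $C_3$ denote the integrals over $\bX$, which we assume to be finite. Their traces are the usual contacts, normalized as in Ref.~\cite{BKP11}.

Our results are linear in the state. We derive them for an eigenstate $\Psi$ of energy $E$, and they then hold for any stationary ensemble. For a one-particle operator $O$ we write $\av{O}$ for the expectation of $\sum_jO_j$. In particular $F_z=\av{f_z}$ and $\N_{\mu\mu}=\av{f_\mu^2}$.

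\subsection{Multipole Bragg probe}

We take the probe to be
\begin{equation}
H_{\rm Bragg}=\frac V2\Oh e^{-i\omega t}+{\rm h.c.},\quad \Oh=\sum_jB^{(j)}e^{i\bk\cdot\bx_j},
\end{equation}
where $B$ is any complex $(2f+1)\times(2f+1)$ matrix and $B^{(j)}$ acts on atom $j$. Reference~\cite{BB} treats linear combinations of $1$, $f_x$, $f_y$ and $f_z$.

Nematic couplings are supplied by the tensor light shift \cite{Deutsch}. A short vector pulse can also be converted into a multipole pulse by placing it between a fast uniform spin transformation and its inverse. For example, for $f=1$,
\begin{equation}
e^{i\pi f_z^2/2}f_xe^{-i\pi f_z^2/2}=-\{f_y,f_z\}.
\end{equation}

The dynamic structure factor and the net response are
\begin{align}
S_B(\bk,\omega)&=\av{\Psi|\Oh^\dagger\delta(\omega-H+E)\Oh|\Psi},\\
\rho_B(\bk,\omega)&=S_B(\bk,\omega)-S_{B^\dagger}(-\bk,-\omega).
\end{align}
A long, weak pulse imparts energy at the rate $\frac\pi2V^2\omega\rho_B$ and momentum at the rate $\frac\pi2V^2\bk\rho_B$ \cite{BB}. Because $\rho_B$ is a Hermitian form in $B$, the off-diagonal responses follow by polarization.

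The probe acts on close pairs and triples through
\begin{equation}
b_2=B^{(1)}+B^{(2)},\quad b_3=b_2+B^{(3)},\quad b_-=B^{(1)}-B^{(2)}.
\end{equation}
For a matrix $X$ acting on one, two or three spins we define the double commutator
\begin{equation}
\D X=\tfrac12\big([b^\dagger,[X,b]]+[b,[X,b^\dagger]]\big),\label{Ddef}
\end{equation}
with $b=B$, $b_2$ or $b_3$, respectively.

\subsection{Sum rules}

The first moment converges in the ordinary sense when $[W,b_3]=0$. This includes every probe if the three-body parameter is independent of spin. Otherwise the moment oscillates with the logarithm of the frequency cutoff, as Eq.~(\ref{S3}) will show. To cover both cases, we replace the weight $\omega$ by
\begin{equation}
g_y(\omega)=\frac{\omega y^2}{\omega^2+y^2},\label{cutoff}
\end{equation}
average over one period $2\pi/s_0$ of $\ln y$, and let $y\to\infty$. This prescription returns the ordinary moment whenever the integral converges absolutely.

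\subsubsection{Energy imparted by a short pulse}

A short pulse multiplies $\Psi$ by $U=\prod_ju^{(j)}(\bx_j)$, where $u(\bx)$ is a smooth unitary spin matrix. Let $u_2=u\otimes u$, $u_3=u\otimes u\otimes u$ and $\bA=-iu^\dagger\nabla u$. In Appendix~\ref{a:pulse} we show that the mean imparted energy is
\begin{align}
\Delta E={}&\big\langle\tfrac12(\bp\cdot\bA+\bA\cdot\bp+\bA^2)+u^\dagger Zu-Z\big\rangle\notag\\
&-\frac1{8\pi}\int d\bX\,\tr\big[C_2(\bX)\,(u_2^\dagger\alpha u_2-\alpha)\big]\notag\\
&+\frac1{s_0}\im\int d\bX\,\tr\big[C_3(\bX)\,W^\dagger u_3^\dagger Wu_3\big].\label{pulse}
\end{align}
The pulse may have any strength. The use of sudden pulses to generate nonlinear sum rules follows Ref.~\cite{WO}.

The pulse effectively changes the boundary conditions to $u_2^\dagger\alpha u_2$ and $u_3^\dagger Wu_3$. The energy is linear in the change of $\alpha$, but varies as the \emph{sine} of the change in the Efimov phase. For small changes the two terms reduce to the adiabatic relations of Refs.~\cite{Tan,WC,BKP11}.

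\subsubsection{First moment: the $f$-sum rule}

The second-order term of Eq.~(\ref{pulse}) gives the first moment $\M_B=\int d\omega\,\omega\rho_B(\bk,\omega)$ (see Appendix~\ref{a:comm}):
\begin{align}
\M_B={}&\epsilon_\bk\av{\{B,B^\dagger\}}+\bk\cdot\av{[B^\dagger,B]\,\bp}+\av{\D Z}\notag\\
&-\frac1{8\pi}\tr(C_2\,\D\alpha)+\frac1{s_0}\im\tr(C_3W^\dagger\D W),\label{fsum}
\end{align}
where $\epsilon_\bk=k^2/2$. The second term vanishes if there are no mass or spin currents. The contact terms are independent of $\bk$.

For density and spin probes, $b_2$ and $b_3$ commute with $\alpha$ and $W$. The second line then vanishes and we recover Ref.~\cite{BB}. For example,
\begin{equation}
\M_{f_x}=2\epsilon_\bk\N_{xx}+pF_z+2q(\N_{yy}-\N_{zz}).\label{Mx}
\end{equation}
In contrast, $\D\alpha\neq0$ for every nonzero nematic probe unless all the $a_\F$ are equal.

\subsection{High-frequency spectrum}

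The contacts also determine where the weight in Eq.~(\ref{fsum}) lies. The following expressions are the leading terms when the frequency, and its distances from the free-atom line $\epsilon_\bk$ and the pair threshold $k^2/4$, greatly exceed the many-body, Doppler and Zeeman energies. They describe the spectrum averaged over those smaller scales.

\subsubsection{Two-body term}

Let $\kappa=\sqrt{\omega-k^2/4}$ and $\Delta=\omega-\epsilon_\bk$. For $\omega>k^2/4$ and any values of $ka_\F$ and $\kappa a_\F$, we find (see Appendix~\ref{a:two})
\begin{align}
S_B^{(2)}=\frac{\kappa}{8\pi^2}\tr\Big\{C_2\Big[&w_+b_2^\dagger b_2+w_-b_-^\dagger b_-\notag\\
&+T^\dagger(\alpha^2+\kappa^2)^{-1}T\Big]\Big\},\label{S2}
\end{align}
where, with $\Theta$ the step function,
\begin{align}
T&=L\,\alpha b_2-\frac{b_2\alpha}{\Delta}-\frac\pi k\Theta(-\Delta)\,b_2,\\
L&=\frac1{\kappa k}\ln\Big|\frac{2\kappa+k}{2\kappa-k}\Big|,\\
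w_+&=\frac1{2\Delta^2}+\frac L{2\omega}-L^2,\qquad w_-=\frac1{2\Delta^2}-\frac L{2\omega}.
\end{align}
Each channel with $a_\F>0$ adds the dimer line
\begin{equation}
\frac{\tr(T_\F C_2T_\F^\dagger)}{4\pi a_\F}\;\delta\Big(\omega-\frac{k^2}4+\frac1{a_\F^2}\Big),\label{dimer}
\end{equation}
with
\begin{equation}
T_\F=P_\F b_2\Big[\frac2k\arctan\frac{ka_\F}2-\frac{\alpha}{a_\F^{-2}+k^2/4}\Big].
\end{equation}
For $B=1$ and $\alpha=0$, Eq.~(\ref{S2}) reduces to Eq.~(16) of Ref.~\cite{HZ}. At $k=0$ it has the form of the rf spectrum with final-state interactions \cite{BKP10}.

For $\omega\gg k^2,a_\F^{-2}$ we have $\kappa^2T\to[\alpha,b_2]$, $\kappa^6w_-\to k^2/3$ and $w_+=O(k^4/\kappa^8)$. Hence
\begin{equation}
S_B^{(2)}\to\frac{\tr\big\{C_2\big(\frac13k^2b_-^\dagger b_-+[\alpha,b_2]^\dagger[\alpha,b_2]\big)\big\}}{8\pi^2\omega^{5/2}}.\label{tail}
\end{equation}
The $k^2$ coefficients of these tails, for varying $B$, determine the entire matrix $C_2$, including its off-diagonal elements (Appendix~\ref{a:two}).

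\subsubsection{Three-body term}

If the probe connects multiplets with different three-body parameters, a more slowly decaying tail appears. For $|\omega|\gg k^2,a_\F^{-2}$,
\begin{equation}
S_B^{(3)}=\sum_\G\frac{\mathcal{P}_\G(\omega)}{2\pi s_0\omega^2}\tr\big(P_\G[W,b_3]\,C_3\,[W,b_3]^\dagger\big).\label{S3}
\end{equation}
With $\vartheta_\G=s_0\ln(|\omega|/E_\G)$, the line shape is
\begin{equation}
\mathcal{P}_\G=\begin{cases}
\dfrac{\sinh\pi s_0}{\cosh\pi s_0-\cos\vartheta_\G},&\omega>0,\\[3mm]
2\pi\sum_{l\in\mathbb{Z}}\delta(\vartheta_\G-2\pi l),&\omega<0.
\end{cases}\label{poisson}
\end{equation}
The two branches describe three-atom breakup and the formation of deep trimers. Each has unit mean over a period of $\vartheta_\G$. Their logarithmically divergent contributions to the first moment therefore cancel, leaving the bounded oscillation that our prescription averages.

\section{Bogoliubov result for a uniform spinor condensate}\label{s:bog}

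\subsection{Bogoliubov lines}

We now consider a uniform condensate at zero temperature, with density $n$, normalized spinor $\xi$, $a_\F>0$ and $na_\F^3\ll1$. A quasiparticle with amplitudes $(\mathsf{u},\mathsf{v})$, in the convention of Ref.~\cite{BB}, is created with matrix element
\begin{equation}
\sqrt N\,\tr\big[B(\xi\mathsf{u}^\dagger-\mathsf{v}^*\xi^\dagger)\big].
\end{equation}
This could vanish for all $B$ only if $\|\mathsf{u}\|=\|\mathsf{v}\|$, which the normalization excludes. Every branch is thus visible to some multipole probe.

The first moment of the Bogoliubov lines is the second-order change in the Gross-Pitaevskii energy under the same pulse as before. The pulse does not change the density, and the interaction energy is $2\pi nN\av{\xi\xi|a|\xi\xi}$, where $|\xi\xi\rangle=\xi\otimes\xi$. Therefore
\begin{equation}
\frac{\M_B^{\rm Bog}}N=\xi^\dagger\big(\epsilon_\bk\{B,B^\dagger\}+\D Z\big)\xi+2\pi n\av{\xi\xi|\D a|\xi\xi}.\label{Mbog}
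\end{equation}

\subsection{The missing weight}

At leading order the pair wave function is proportional to $(1-a/r)|\xi\xi\rangle$, so that
\begin{equation}
C_2=16\pi^2nN\,a|\xi\xi\rangle\langle\xi\xi|a.\label{Cdilute}
\end{equation}
Away from three-body resonances $C_3\sim n^2a^4N$ \cite{WC,Fletcher}, which is negligible here. Inserting Eq.~(\ref{Cdilute}) in Eq.~(\ref{fsum}) and using the identity (\ref{identity}) gives
\begin{equation}
\M_B-\M_B^{\rm Bog}=-2\pi nN\sum_\F\frac{h_\F(B)+h_\F(B^\dagger)}{a_\F},\label{defect}
\end{equation}
where $h_\F(B)=\|P_\F[a,b_2]|\xi\xi\rangle\|^2$. The difference is of first order in $n$, like the mean-field term itself. It does not become relatively small as the gas is diluted.

The two-body spectrum accounts for it. For $ka_\F\ll1$ and $|\omega|\gg\epsilon_\bk$, the $k$-independent parts of Eqs.~(\ref{S2}) and (\ref{dimer}) are
\begin{align}
S_B^{(2)}=2nN\sum_\F h_\F(B)\Big[&\frac{\Theta(\omega)}{\omega^{3/2}(1+a_\F^2\omega)}\notag\\
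&+2\pi a_\F\,\delta(\omega+a_\F^{-2})\Big].\label{Sdilute}
\end{align}
The first moments of the two terms in brackets are $\pi/a_\F$ and $-2\pi/a_\F$. Both come from $|\omega|\sim a_\F^{-2}$, so the failure of Eq.~(\ref{Sdilute}) at $\omega\sim na$ gives only a relative correction of order $\sqrt{na^3}$. The $k$-dependent terms are small by the same factor. Adding the contribution of $B^\dagger$ reproduces Eq.~(\ref{defect}) exactly.

This agreement checks the sum rule against an independent calculation of the spectrum. It also shows that Eq.~(\ref{defect}) does not shift the Bogoliubov lines. Instead, a spectral weight of order $na^3$ per atom, lying at frequencies of order $a^{-2}$, carries a finite share of the first moment.

\section{Results for a spin-1 gas}\label{s:spin1}

For $f=1$ the symmetric multiplets are $\F=0,2$ and $\G=1,3$. We define
\begin{equation}
\delta=\frac1{a_0}-\frac1{a_2},\quad \varphi=s_0\ln\frac{E_1}{E_3},\quad c_1=\frac{4\pi}3(a_2-a_0),
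\end{equation}
and the partial contacts $C_2^{(\F)}=\tr(P_\F C_2)$ and $C_3^{(\G)}=\tr(P_\G C_3)$.

In the Cartesian basis $|x\rangle,|y\rangle,|z\rangle$, a nematic probe is a real symmetric traceless matrix $Q$, which we normalize by $\tr Q^2=1$. For a symmetric matrix $X$ we write $|X)=\sum_{ij}X_{ij}|ij\rangle$, and denote the singlet by $|s)=|1)/\sqrt3$. The two-body term of the sum rule is then (Appendix~\ref{a:spin1})
\begin{equation}
\M_Q^{(2)}=\frac{\delta}{3\pi}\big[\sqrt3\,\re(s|C_2|Q^2)-(Q|C_2|Q)\big].\label{MQ}
\end{equation}
Summing over five orthonormal nematic probes gives a relation that holds in every phase and at any interaction strength:
\begin{align}
\sum_Q\M_Q={}&\tfrac{10}3N\epsilon_\bk+5pF_z+q(2N-3\N_{zz})\notag\\
&+\frac{\delta}{3\pi}\big(5C_2^{(0)}-C_2^{(2)}\big)\notag\\
&+\frac{8\sin\varphi}{5s_0}\big(7C_3^{(1)}-3C_3^{(3)}\big).\label{Msum}
\end{align}
The last two lines measure how far the spins of close pairs and triples depart from their statistical weights, $1:5$ and $3:7$.

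In the dilute limit Eq.~(\ref{defect}) becomes
\begin{equation}
\M_Q-\M_Q^{\rm Bog}=-\frac{c_1^2nN}{\pi}\Big[\frac{3|\xi^TQ\xi|^2}{a_0}+\frac{1-\mathsf{f}^2}{a_2}\Big],\label{defect1}
\end{equation}
where $\mathsf{f}$ is the magnitude of the spin per atom and $1-\mathsf{f}^2=|\xi^T\xi|^2$. Below we take the gas to be at rest.

\subsection{Ferromagnetic phase}

When all atoms have $m=1$, the contacts are those of a scalar gas with scattering length $a_2$. The branch that is invisible in Ref.~\cite{BB} is excited by $B=|{-1}\rangle\langle1|$. Here $S_{B^\dagger}=0$ and the total weight of $S_B$ is $N$. The centroid of the spectrum is therefore exactly
\begin{equation}
\bar\omega=\epsilon_\bk+2p-\frac{\delta}{6\pi}\frac{C_2^{(2)}}N-\frac{12\sin\varphi}{5s_0}\frac{C_3^{(3)}}N.\label{centroid}
\end{equation}
The $C_2$ term is the spinor form of the clock shift \cite{Punk,Baym}. At unitarity it vanishes, and the interaction shift is due entirely to the difference between the two Efimov families.

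In the dilute limit $\bar\omega=\epsilon_\bk+2p-2c_1n\,a_2/a_0$, whereas the Bogoliubov line lies at $\epsilon_\bk+2p-2c_1n$. Equation~(\ref{tail}) also gives a tail in the transverse spin channel, $S_{f_x}\to k^2C_2^{(2)}/(24\pi^2\omega^{5/2})$.

\subsection{Polar phase}

Let $p=0$ and $Q=(|y\rangle\langle z|+|z\rangle\langle y|)/\sqrt2$. The total spin commutes with the interactions, and $[Z,f_x]=-i\sqrt2\,qQ$. Hence
\begin{equation}
\omega^2\rho_{f_x}(0,\omega)=2q^2\rho_Q(0,\omega).
\end{equation}
The nematic sum rule is thus a \emph{third}-moment sum rule for the spin channel. Dividing by Eq.~(\ref{Mx}) and using $\av{\D Z}=q(\N_{yy}-\N_{zz})$ for this $Q$, we obtain
\begin{equation}
\frac{\int d\omega\,\omega^3\rho_{f_x}(0,\omega)}{\int d\omega\,\omega\rho_{f_x}(0,\omega)}=q^2+\frac{q\,\M_Q^{\rm int}}{\N_{yy}-\N_{zz}},\label{third}
\end{equation}
where $\M_Q^{\rm int}$ is the second line of Eq.~(\ref{fsum}).

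This is the exact counterpart of the squared Bogoliubov gap $q(q+2c_1n)$. For a dilute polar condensate, $\xi=|z\rangle$, it equals
\begin{equation}
q\Big[q+2c_1n\,\frac{2a_0+a_2}{3a_2}\Big].
\end{equation}

The probe $f_z$ annihilates $\xi$ and excites no Bogoliubov line. Equations~(\ref{tail}) and (\ref{Cdilute}) give it the tail $c_1^2k^2nN/(3\pi^2\omega^{5/2})$. This agrees with the two-quasiparticle spin conductivity of Ref.~\cite{Sekino}, which equals $\pi\omega S_{f_z}/k^2$ as $k\to0$. Equation~(\ref{tail}) extends that result to any interaction strength.

\subsection{Antiferromagnetic and broken-axisymmetric phases}

In the dilute limit the interaction part of Eq.~(\ref{Msum}) is
\begin{equation}
\frac43c_1nN\Big[5(1-\mathsf{f}^2)\frac{a_0}{a_2}-(2+\mathsf{f}^2)\frac{a_2}{a_0}\Big],\label{Mphases}
\end{equation}
of which the Bogoliubov lines carry $4c_1nN(1-2\mathsf{f}^2)$. In the antiferromagnetic phase $\mathsf{f}=|p|/c_1n$. In the broken-axisymmetric phase at $p=0$, $\mathsf{f}^2=1-(q/2c_1n)^2$ \cite{KU}. The polar and ferromagnetic phases are the cases $\mathsf{f}=0$ and $\mathsf{f}=1$.

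Equation~(\ref{Mphases}) does not depend on the direction in which the symmetry is broken, so it survives averaging over experimental realizations. It differs from the Bogoliubov value by
\begin{equation}
-\frac{c_1^2nN}{\pi}\Big[\frac{2+\mathsf{f}^2}{a_0}+\frac{5(1-\mathsf{f}^2)}{a_2}\Big],
\end{equation}
which is strictly negative in all four phases when $c_1\ne0$.

\section{Conclusions and outlook}

We have extended the $f$-sum rules of a spinor Bose gas from four channels to all $(2f+1)^2$, and from linear response to short pulses of any strength. In the additional channels the interactions enter only through two contact matrices, which also fix the high-frequency spectra. Multipole Bragg spectroscopy can therefore reach every Bogoliubov branch and measure the spin state of colliding atoms.

The zero-range model requires scattering lengths that are large compared with the range of the potential. For $^{23}$Na and $^{87}$Rb at low field this condition fails, and the weight at $|\omega|\sim a^{-2}$ depends on the potential. Only the $\omega^{-3/2}$ part of Eq.~(\ref{Sdilute}) is then universal. Testing the full sum rule calls for a gas with enhanced scattering lengths \cite{Colussi}. It would be useful to extend the three-body term to include loss, for which $W$ is no longer unitary.

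\appendix

\section{Response to a short pulse}\label{a:pulse}

\subsection{Boundary terms}

We use the integration by parts of Ref.~\cite{WC}, applied here to the resolvent. Let $\Phi$ be $U\Psi$ or $\Oh\Psi$. Near a pair and a triple, respectively,
\begin{align}
\Phi&=A_\Phi/r+A'_\Phi+\hat\br\cdot\mathbf{A}''_\Phi+O(r),\\
\Phi&=R^{-2}\phi\,\big(\chi^+R^{is_0}-\chi^-R^{-is_0}\big)+O(R^{-1}).\label{exp3}
\end{align}
The amounts by which $\Phi$ violates the boundary conditions are
\begin{equation}
e=A'_\Phi+\alpha A_\Phi,\qquad d=W\chi^+-\chi^-.
\end{equation}

The relative kinetic energy of a pair is $-\nabla_\br^2$. That of a triple acts on the bracket in Eq.~(\ref{exp3}) as $-\frac12(\partial_R^2+R^{-1}\partial_R+s_0^2R^{-2})$. Let $\tilde\Phi$ be a second function with expansions of the same form. We remove small spheres around the coincidences, integrate by parts, and let their radii vanish:
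\begin{align}
\av{\Phi|H_0\tilde\Phi}-\av{H_0\Phi|\tilde\Phi}={}&4\pi\!\sum_{\rm pairs}\int\!\big(A_\Phi^\dagger\tilde A'-A_\Phi'^\dagger\tilde A\big)\notag\\
+is_0\!\!\sum_{\rm triples}\int\!&\big(\chi^{+\dagger}\tilde\chi^+-\chi^{-\dagger}\tilde\chi^-\big).
\end{align}
The term $\mathbf{A}''_\Phi$ drops out in the angular integral. The integrals now include $\bX$.

Choose $\tilde\Phi=-z(H-E-z)^{-1}\Phi$ with $\im z\ne0$. It obeys the boundary conditions $\tilde A'=-\alpha\tilde A$ and $\tilde\chi^-=W\tilde\chi^+$. With $G(z)=\av{\Phi|(H-E-z)^{-1}|\Phi}$ we obtain the exact identity
\begin{align}
-z\|\Phi\|^2-z^2G(z)={}&\av{(H_0-E)\Phi|\tilde\Phi}-4\pi\!\sum_{\rm pairs}\int\! e^\dagger\tilde A\notag\\
&+is_0\!\!\sum_{\rm triples}\int\! d^\dagger W\tilde\chi^+.\label{green}
\end{align}
At $z=iy$ the real part of the left side is $\av{\Phi|g_y(H-E)|\Phi}$, the regularized moment defined by Eq.~(\ref{cutoff}).

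\subsection{Large-$z$ limit}

The difference $Y=\Phi-\tilde\Phi$ satisfies
\begin{equation}
(H_0-E-z)Y=(H_0-E)\Phi,
\end{equation}
and has the same mismatches $e$ and $d$ as $\Phi$. The source is $O(r^{-2})$ near a pair, where its leading part is a $p$ wave, and $O(R^{-3})$ near a triple. For $|z|\to\infty$ at fixed $\arg z$, $Y$ is $O(1/z)$ except in layers of width $\ell=|z|^{-1/2}$ around the coincidences. Within a layer only the relative kinetic energy competes with $z$.

Near a pair the $s$ wave is $A_Ye^{-\sqrt{-z}\,r}/r$. The mismatch condition gives $A_Y\simeq(\alpha-\sqrt{-z})^{-1}e=O(\ell)$. The $p$ wave is bounded.

Near a triple the decaying hyperradial solution is
\begin{equation}
K_{is_0}(\sqrt{-2z}\,R)\propto R^{is_0}-\sigma(z)R^{-is_0}\quad(R\to0),
\end{equation}
with $\sigma$ given by Eq.~(\ref{sigma}). Both $\alpha$ and the source enter with one extra power of $R$. The mismatch condition therefore gives $\chi_Y^+=(W-\sigma)^{-1}d+O(\ell)$. The inverse is bounded, because $|\sigma|<1$ for $\im z>0$ and $|\sigma|>1$ for $\im z<0$.

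We can now estimate the contributions of $Y$ to Eq.~(\ref{green}).
\begin{itemize}
\item In the first term, the pair layers give a contribution of order $\int_0^\ell r^2dr\,r^{-2}$, and the triple layers one of order $\int_0^\ell R^5dR\,R^{-3}R^{-2}$. The region outside gives $\ell^2\int_\ell r^2dr\,r^{-4}$. All three are $O(\ell)$.
\item In the second term $A_Y=O(\ell)$, except when a third atom is within $\ell$ of the pair. There $A_Y$ and $e$ are $O(1/R)$, and the integral over the third atom is again $O(\ell)$.
\item In the third term the contribution of $Y$ remains finite.
\end{itemize}
We may thus replace $\tilde\Phi$ by $\Phi$ in the first two terms. In the third we insert $\tilde\chi^+=\chi^+-(W-\sigma)^{-1}d$ and use $2W(W-\sigma)^{-1}=1+(W+\sigma)(W-\sigma)^{-1}$. This gives
\begin{align}
is_0\,d^\dagger W\tilde\chi^+\to{}&s_0\im(\chi^{-\dagger}W\chi^+)+\frac{is_0}2\big(|\chi^+|^2-|\chi^-|^2\big)\notag\\
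&-\frac{is_0}2\,d^\dagger\frac{W+\sigma(z)}{W-\sigma(z)}\,d.\label{three}
\end{align}

\subsection{Imparted energy}

Take $\Phi=U\Psi$. Then $(H_0-E)\Phi=U\sum_j(u^\dagger hu-h)_j\Psi$, so the first term of Eq.~(\ref{green}) gives the first line of Eq.~(\ref{pulse}).

The product $u(\bX+\br/2)\otimes u(\bX-\br/2)$ equals $u_2(\bX)$, plus a term linear in $\br$, plus $O(r^2)$. The linear term contributes only to $\mathbf{A}''_\Phi$. Apart from a unitary factor acting on the other atoms, which cancels, we have
\begin{equation}
A_\Phi=u_2A,\quad e=[\alpha,u_2]A,\quad \chi^+=u_3\chi,\quad\chi^-=u_3W\chi.
\end{equation}
Hence $e^\dagger A_\Phi=A^\dagger(u_2^\dagger\alpha u_2-\alpha)A$. With Eq.~(\ref{contacts}) this gives the second line of Eq.~(\ref{pulse}).

The first term of Eq.~(\ref{three}) gives the third line, and the second term vanishes. In the last term we expand
\begin{equation}
\frac{W+\sigma}{W-\sigma}=1+2\sum_{l\ge1}(\sigma W^\dagger)^l,
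\end{equation}
which converges because $|\sigma(iy)|=e^{-\pi s_0/2}$. The constant contributes nothing to the real part. The other terms are proportional to $y^{-ils_0}$ and vanish on averaging over $\ln y$. This establishes Eq.~(\ref{pulse}).

\subsection{Three-body tail}

Take $\Phi=\Oh\Psi$, for which $d=[W,b_3]e^{i\bk\cdot\bX}\chi$. The structure factor is the discontinuity of $G(z)/2\pi i$ across the real axis. At order $z^{-2}$ only the last term of Eq.~(\ref{three}) has a discontinuity, so
\begin{equation}
S_B^{(3)}=\frac{s_0}{2\pi\omega^2}\sum_{\rm triples}\int d^\dagger\re\Big[\frac{W+\sigma(\omega+i0)}{W-\sigma(\omega+i0)}\Big]d.
\end{equation}
By Eq.~(\ref{sigma}), $\sigma/W_\G=e^{-\pi s_0-i\vartheta_\G}$ for $\omega>0$. For $\omega<0$ it approaches $e^{-i\vartheta_\G}$ from inside the unit circle. The real part is the Poisson kernel (\ref{poisson}), and Eq.~(\ref{S3}) follows.

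As a check, consider three atoms at $\alpha=0$, with $Z=0$ and $k=0$. A trimer of binding energy $E_1$ has $\tr C_3=E_1$. The standard integral of two Bessel functions $K_{is_0}$ gives its squared hyperradial overlap with a trimer of binding energy $E_3$ as
\begin{equation}
\frac{4E_1E_3\sin^2(\varphi/2)}{s_0^2(E_1-E_3)^2},\qquad \varphi=s_0\ln\frac{E_1}{E_3}.
\end{equation}
For $E_3\gg E_1$ this is $|W_3-W_1|^2E_1/(s_0^2E_3)$, in agreement with the line weights in Eq.~(\ref{S3}).

\section{Commutators for the $f$-sum rule}\label{a:comm}

\subsection{Weak-pulse limit}

Let $u=e^{-i\theta v}$, with $v=Be^{i(\bk\cdot\bx+\gamma)}+{\rm h.c.}$, and average over the phase $\gamma$. Since $g_y(0)=0$, the coefficient of $\theta^2$ in $\av{U\Psi|g_y(H-E)|U\Psi}$ is
\begin{equation}
\int d\omega\,g_y(\omega)\big[S_B(\bk,\omega)+S_{B^\dagger}(-\bk,\omega)\big]=\int d\omega\,g_y(\omega)\rho_B .
\end{equation}
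The estimates of Appendix~\ref{a:pulse} apply to each order in $\theta$, because every Taylor coefficient of $U\Psi$ has expansions of the same form.

On the right side of Eq.~(\ref{pulse}) we use
\begin{align}
u^\dagger Xu&=X+i\theta[v,X]+\tfrac12\theta^2[v,[X,v]]+\dots,\\
\bA&=-\theta\nabla v-\tfrac i2\theta^2[v,\nabla v]+\dots,
\end{align}
with $v$ summed over the spins on which $X$ acts. The phase average replaces $\frac12[v,[X,v]]$ by $\D X$, $(\nabla v)^2$ by $k^2\{B,B^\dagger\}$, and $[v,\nabla v]$ by $2i\bk[B^\dagger,B]$. This gives Eq.~(\ref{fsum}).

To see when $\D\alpha$ vanishes, note that $\tr(\alpha\D\alpha)=-\tr([\alpha,b_2]^\dagger[\alpha,b_2])$. Thus $\D\alpha=0$ requires $[\alpha,b_2]=0$. If this holds for one nonzero nematic $B$, rotational invariance makes it hold for $B=f_+^2$. On the highest-weight pair state $|\F,\F\rangle$ we have $f_+^{(2)}=-f_+^{(1)}$, and so
\begin{equation}
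b_2|\F,\F\rangle=2(f_+^{(1)})^2|\F,\F\rangle\propto|\F+2,\F+2\rangle .
\end{equation}
This is nonzero for $\F\le2f-2$, because $|\F,\F\rangle$ has a component with $m_1=\F-f$. Hence $a_{\F+2}=a_\F$ for every such $\F$.

\subsection{Interaction term}

For any invertible Hermitian $X$,
\begin{align}
X(\D X^{-1})X={}&-\D X+[X,b]^\dagger X^{-1}[X,b]\notag\\
&+[X,b^\dagger]^\dagger X^{-1}[X,b^\dagger].\label{identity}
\end{align}
For Hermitian $b$ both sides equal $2XbX^{-1}bX-Xb^2-b^2X$. For $b=b'+ib''$, with $b'$ and $b''$ Hermitian, each side is the sum of its values for $b'$ and $b''$. Setting $X=a$ gives Eq.~(\ref{defect}).

The identity also checks the two-body term with a different regularization. On a lattice with on-site coupling matrix $g$, one has $g^{-1}=\alpha/4\pi-\Lambda$. The number $\Lambda$ diverges as the inverse lattice spacing, and the on-site pair density matrix is $g^{-1}C_2g^{-1}$ \cite{WC}. The interaction part of the double commutator is therefore
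\begin{equation}
\tfrac12\tr\big[C_2\,g^{-1}(\D g)g^{-1}\big].
\end{equation}
By Eq.~(\ref{identity}) with $X=g^{-1}$, this equals $-\tr(C_2\D\alpha)/8\pi$ plus terms linear in $g$, which vanish with the lattice spacing. Using the Born coupling $g=4\pi a$ instead would give the Bogoliubov value (\ref{Mbog}).

\subsection{Spin-1 matrix elements}\label{a:spin1}

Here $\alpha=a_2^{-1}+\delta P_0$ and $b_2|X)=|QX+XQ)$. Thus $b_2|s)=2|Q)/\sqrt3$ and $b_2^2|s)=4|Q^2)/\sqrt3$, so that
\begin{equation}
\D P_0=\tfrac83|Q)(Q|-\tfrac4{\sqrt3}\big[|Q^2)(s|+|s)(Q^2|\big].
\end{equation}
This gives Eq.~(\ref{MQ}). Similarly,
\begin{equation}
[a,b_2]|\xi\xi\rangle=(a_0-a_2)\Big[\tfrac2{\sqrt3}(\xi^TQ\xi)|s)-\tfrac23(\xi^T\xi)|Q)\Big]
\end{equation}
gives Eq.~(\ref{defect1}).

The first two lines of Eq.~(\ref{Msum}) follow from
\begin{gather}
\sum_QQ^2=\tfrac53,\qquad\sum_Q|Q)(Q|=P_2,\\
\sum_QQZQ=\tfrac12(Z^T+\tr Z)-\tfrac13Z .
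\end{gather}

For $B=|{-1}\rangle\langle1|$, the vector $b_2|1,1\rangle$ has squared norm 2 and singlet probability $2/3$. The vector $b_3|1,1,1\rangle$ has squared norm 3. Its $\G=1$ probability is $4/5$, since the $\G=1$ state with unit projection is $\hat a_1^\dagger(\hat a_0^{\dagger2}-2\hat a_1^\dagger\hat a_{-1}^\dagger)|{\rm vac}\rangle/\sqrt{10}$ in terms of the spin-mode creation operators. In the polarized state the expectations of $\D\alpha$ and $W^\dagger\D W$ are therefore $4\delta/3$ and $\frac{12}5(e^{-i\varphi}-1)$. These give Eq.~(\ref{centroid}).

Finally, rotational invariance implies
\begin{equation}
\sum_QP_\G b_3P_{\G'}b_3P_\G=\lambda_{\G\G'}P_\G .
\end{equation}
Only the two probes connecting $m=1$ to $m=-1$ take $|1,1,1\rangle$ out of $\G=3$, and each contributes $6/5$. Hence $\lambda_{31}=12/5$. Taking traces gives $3\lambda_{13}=7\lambda_{31}$, so $\lambda_{13}=28/5$. On $\G=1$ and $\G=3$ the matrix $\sum_QW^\dagger\D W$ equals $2\lambda_{13}(e^{i\varphi}-1)$ and $2\lambda_{31}(e^{-i\varphi}-1)$, respectively. This gives the last line of Eq.~(\ref{Msum}).

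\section{Two-body spectrum}\label{a:two}

In the short-time operator product expansion \cite{BKP10,HZ}, the coefficient of the contact is independent of the state. It can be computed for a single pair at zero energy, with wave function $(1/r-\alpha)A$. One-body operators contribute only at $\omega=\epsilon_\bk$.

The probe gives the pair a center-of-mass energy $k^2/4$ and the relative wave function
\begin{equation}
\Big(b_2\cos\frac{\bk\cdot\br}2+ib_-\sin\frac{\bk\cdot\br}2\Big)\Big(\frac1r-\alpha\Big)A.\label{kicked}
\end{equation}
We project this onto the scattering states, whose complex conjugates are $e^{-i\boldsymbol\kappa\cdot\br}-(\alpha+i\kappa)^{-1}e^{i\kappa r}/r$. For $\Delta\neq0$ the plane wave gives
\begin{equation}
2\pi\big[b_2(L_-+L_+)+b_-(L_--L_+)\big]A,
\end{equation}
where $L_\pm=|\boldsymbol\kappa\pm\bk/2|^{-2}$. The angular averages of $L_\pm$, $L_\pm^2$ and $L_+L_-$ are $L$, $\Delta^{-2}$ and $L/\omega$. The even waves other than the $s$ wave therefore give $w_+$, and the odd waves give $w_-$.

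The spherical wave involves the integral
\begin{equation}
\int_0^\infty\!dr\,e^{i\kappa r}\frac{\sin(kr/2)}{kr/2}(1-\alpha r)=i\kappa L+\frac\pi k\Theta(-\Delta)+\frac\alpha\Delta .
\end{equation}
Adding it to the $s$-wave part $4\pi Lb_2A$ of the plane-wave term gives the amplitude $4\pi(\alpha+i\kappa)^{-1}TA$. We square the amplitudes, multiply by the density of states $\kappa/4\pi^2$, and replace $AA^\dagger$ by $C_2/32\pi^2$. The result is Eq.~(\ref{S2}).

Projecting Eq.~(\ref{kicked}) onto the dimer state $e^{-r/a_\F}/(\sqrt{2\pi a_\F}\,r)$ gives $4\pi T_\F A/\sqrt{2\pi a_\F}$, and hence Eq.~(\ref{dimer}).

It remains to show that the $k^2$ coefficients in Eq.~(\ref{tail}) determine $C_2$. Suppose two contact matrices give the same coefficients. Let $C$ be their difference and $C'$ its partial trace over one spin. For $B=|\eta\rangle\langle\eta|$, with $\eta$ a unit spinor, the condition $\tr(Cb_-^2)=0$ reads
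\begin{equation}
\av{\eta\eta|C|\eta\eta}=\av{\eta\eta|C'\otimes1|\eta\eta}.
\end{equation}
These expectations determine an operator on the symmetric pair states. Thus $C=\Pi(C'\otimes1)\Pi$, where $\Pi$ is the symmetrizer. Taking the partial trace gives
\begin{equation}
4C'=(2f+3)C'+\tr C'.
\end{equation}
The trace of this equation gives $\tr C'=0$. Then $(2f-1)C'=0$, so $C'=0$ and $C=0$.

\end{document}
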